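\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\mathbf e}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Ancient solutions to the MCF in Minkowski space]{Ancient solutions to the mean curvature flow in Minkowski space $\mathbf R^{n,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10. Secondary 53B30, 35B53}

\begin{abstract}
We classify, in every dimension, the ancient space-like mean curvature flows in $\R^{n,1}$ that have a light-like asymptote in each direction, when these asymptotes recede like $|t|^\gamma$ (with a mild extra condition for $\gamma=1$). All these flows are convex. For given asymptotes there are none if $\gamma<\frac12$, either none or a one-parameter family if $\gamma=\frac12$, and an $(n+1)$-parameter family if $\gamma>\frac12$.
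\end{abstract}

\maketitle

\section{Introduction}

We write the points of Minkowski space $\R^{n,1}$ as $X=(x,y)$, where $x\in\R^n$, and the metric as $|dx|^2-dy^2$. The graph $y=u(x)$ is \emph{space-like} if $|Du|<1$. A family of such graphs moves by the mean curvature flow (MCF) when
\begin{equation}\label{pde}
u_t=\Delta u+\frac{D^2u(Du,Du)}{1-|Du|^2}.
\end{equation}
By a \emph{solution} we mean a smooth solution of \eqref{pde} defined for all $x\in\R^n$, with $|Du|<1$. It is \emph{ancient} if it exists for all sufficiently negative times. Ecker \cite{Eck} proved that every entire space-like graph can be evolved for all positive times, and Lambert and Lotay \cite{LL} extended this to higher codimension.

For $n=1$, Halldorsson \cite{Hal} found all self-similar solutions, as well as some ancient solutions that are not self-similar. Two of his examples are
\begin{equation}\label{examples}
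e^{y-t}=2\cosh x\qquad\text{and}\qquad \sinh y=e^t\cosh x.
\end{equation}
The first translates and the second comes out of the $x$-axis, yet at every time both have the light-like asymptotes $y=|x|+t$. This raises the question of what all the ancient solutions are, and how many of them can share their asymptotes.

We answer this question in every dimension for asymptotes moving at a power rate. Let $\phi:S^{n-1}\times(-\infty,-1]\to\R$ be continuous, nonincreasing in $t$, and locally Lipschitz in $t$ uniformly on $S^{n-1}$. Denote by $\A(\phi)$ the set of solutions on $\R^n\times(-\infty,-1]$ such that
\begin{equation}\label{asym}
u(x,t)=|x|-\phi(x/|x|,t)+o(1)\quad\text{as }|x|\to\infty,
\end{equation}
locally uniformly in $t$. We say that $\phi$ has \emph{rate} $\gamma$ if
\begin{equation}\label{rate}
C^{-1}|t|^\gamma\le\phi(\theta,t)\le C|t|^\gamma\quad\text{for all large }|t|.
\end{equation}
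For $\gamma=1$ we also require that $\phi(\theta,t)=|t|\phi_1(\theta)+O(1)$ for some function $\phi_1$, as is the case for translating solutions.

\begin{thm}\label{main}
Let $n\ge1$ and let $\phi$ have rate $\gamma$. Every solution in $\A(\phi)$ is convex, and the following is a complete list of them.
\begin{itemize}
\item $\gamma<\frac12$: There are none.
\item $\gamma=\frac12$: Either there are none, or there is a least solution $u_*$ and, for each $h>u_*(0,-1)$, exactly one solution with $u(0,-1)=h$. These solutions are strictly ordered. The first alternative holds if $\phi\le\sqrt{n|t|}$ for large $|t|$, and the second if $\phi\ge5\sqrt{n|t|}$ for large $|t|$.
\item $\frac12<\gamma\le1$: There is a least solution $u_*$. Every other solution has a \emph{slope} $p=\lim_{t\to-\infty}Du(x,t)$, independent of $x$. For each $p\in\R^n$ with $|p|\le1$ and each $h>u_*(0,-1)$, there is exactly one solution with slope $p$ and $u(0,-1)=h$.
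\item $\gamma>1$: The same holds, except that the slopes which occur are those with $|p|<1$.
\end{itemize}
\end{thm}

No symmetry, convexity or curvature bound is assumed, and $\phi$ need not be differentiable in $\theta$. In \eqref{examples}, the first curve is $u_*$ and the second has slope $0$. The extra condition for $\gamma=1$ is used only for uniqueness when $|p|=1$. We do not treat rates other than powers, or solutions which lack an asymptote in some direction.

The convexity is a consequence of the following general estimate. It also shows that $\phi$ has to be nonincreasing in $t$ for a solution to exist.

\begin{thm}\label{convex}
Let $u$ be a solution on $\R^n\times[0,T]$ such that $u(x,t)+|x|\to\infty$ as $|x|\to\infty$, uniformly in $t$. Then all principal curvatures at time $t$ are at least $-1/\sqrt{2t}$. In particular, an ancient solution which satisfies this condition on compact time intervals is convex.
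\end{thm}

Some condition at infinity is needed, since the ancient solution $x+y=-2t\tanh(x-y)$ of \cite{Hal} is neither convex nor concave.

The elliptic model for Theorem \ref{main} is the theory of entire hypersurfaces of positive constant mean curvature. These are convex by Treibergs \cite{Tre}, and for a given curvature they are determined by their light-like asymptotes by Bonsante, Seppi and Smillie \cite{BSS}. For the flow, translating solutions in higher dimensions were constructed by Jian \cite{Jia} and Ding \cite{Din}, and Spruck and Xiao \cite{SX} proved convexity for uniformly space-like translating solutions of a forced flow. Chen and Qiu \cite{CQ} showed that geodesically complete contracting solutions are flat, and Vogiatzi and Zhou \cite{VZ} showed the same for ancient curves that are uniformly space-like graphs of bounded slope. When $n=1$, prescribing the asymptotes corresponds to the flux conditions of Rodr\'iguez and V\'azquez \cite{RV} for logarithmic diffusion. We know of no earlier classification of non-flat ancient solutions for $n\ge2$ that goes beyond self-similar ones.

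The result is quite different from its Euclidean counterparts, such as \cite{BL,BLT,DHS}. Our solutions are not uniformly space-like, so \eqref{pde} is not uniformly parabolic, and their curvature can be unbounded at each time. Those with $|p|=1$ blow down to a light-like hyperplane, about which the equation cannot be linearized.

We therefore avoid linearization. If two solutions cross, we measure how far each lies below the other, and we show that the product of these two distances obeys a maximum principle. This is a pointwise relative of the product formulas of Alt, Caffarelli and Friedman \cite{ACF,Caf}, and it is proved by the reflection argument for two-point functions used, for instance, in \cite{AC}. The proof of Theorem \ref{convex} is in the spirit of \cite{And,Kor}. In both arguments we localize with the Lorentzian distance, following Cheng and Yau \cite{CY} and Ecker \cite{Eck}.

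Section \ref{s:prelim} fixes notation and Section \ref{s:convex} proves Theorem \ref{convex}. Sections \ref{s:barriers} and \ref{s:cross} contain the barriers and the product estimate. In Sections \ref{s:slow} through \ref{s:light} we prove the uniqueness statements, one case at a time, and in Section \ref{s:exist} we construct the solutions. An appendix supplies two barriers needed when $\gamma=1$.

\section{Hypersurfaces in Minkowski space}\label{s:prelim}

Put $Q(X)=\langle X,X\rangle$ and $\e=(0,1)$, and let $|X|$ be the Euclidean norm. For $r\ge0$ let
\[
J_r=\{(x,y):y\ge\sqrt{|x|^2+r^2}\},
\]
so that $J=J_0$ is the closed future cone. We write $\nu$ for the future unit normal of a space-like hypersurface, $A$ for its second fundamental form (nonnegative for convex graphs), and $H$ for the trace of $A$. The flow has normal velocity $H\nu$, and the hyperboloids $q+\partial J_{\sqrt{2nt}}$ are solutions. The letters $c$ and $C$ denote positive constants which may change from line to line.

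Any two space-like hyperplanes have orthonormal bases with $e_k=e_k'$ for $k\ge2$ and $\langle e_1,e_1'\rangle\ge1$. We call such bases \emph{matched}, and also those obtained by applying the same orthogonal matrix to both. For matched bases and any vector $V$,
\begin{equation}\label{frames}
\begin{gathered}
\sum_kQ(e_k-e_k')\le0,\\
\sum_k\langle V,e_k\rangle^2\ge Q(V),\qquad
\sum_k\langle V,e_k+e_k'\rangle^2\ge4Q(V).
\end{gathered}
\end{equation}
Indeed, the first sum is $2-2\langle e_1,e_1'\rangle$ for the original bases, and the second is $Q(V)+\langle V,\nu\rangle^2$. The third inequality follows from the second, because for the original bases the vectors $\frac12(e_k+e_k')$ are orthogonal and have length at least $1$.

Let $\Phi(X_1,\dots,X_m,t)$ be a smooth function on an open subset of $(\R^{n,1})^m\times\R$, and restrict each $X_j$ to a solution. Choose an orthonormal basis $e^j_k$ of each tangent space and put $E_k=(e_k^1,\dots,e_k^m)$. Let $\Box\Phi$ be the time derivative of the restriction along the normal motion, minus the sum of its intrinsic second derivatives in the directions $E_k$. The mean curvature terms cancel, so
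\[
\Box\Phi=\Phi_t-\sum_kD^2\Phi(E_k,E_k),
\]
with ambient derivatives on the right. For $m=1$ this is the heat operator. It annihilates affine functions and the functions $Q(X-q)+2nt$. At a maximum taken over equal and earlier times we have $\nabla\Phi=0$ and $\Box\Phi\ge0$, for every choice of bases.

Where $|Du|\le1-c$, Equation \eqref{pde} is uniformly parabolic. There we use the standard interior estimates for all derivatives and the Harnack inequality, see \cite{Lie}.

\section{Convexity}\label{s:convex}

\begin{proof}[Proof of Theorem \ref{convex}]
Fix $0<\mu<1$ and put $r=\sqrt{2\mu t}$. For $X,Y,Z$ on the graph at time $t$ and $\lambda\in[0,1]$, let $P=\lambda X+(1-\lambda)Y$. Whenever $Z-P$ is future time-like, define
\[
d=\sqrt{-Q(Z-P)},\quad \rho=\sqrt{r^2+\lambda(1-\lambda)Q(X-Y)},\quad F=d-\rho+r.
\]
We will show that $F\le0$. This suffices: if $\kappa<0$ is a principal curvature at $Z$, take $\lambda=\frac12$ and let $X,Y$ lie at distance $\eps$ on either side of $Z$ on the geodesic in that direction. Then $F=\frac12\eps^2(|\kappa|-1/r)+o(\eps^2)$, so $|\kappa|\le1/r$, and we let $\mu\to1$.

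The identity
\[
\lambda Q(X-Z)+(1-\lambda)Q(Y-Z)=\rho^2-r^2-d^2
\]
has a nonnegative left side. Hence $\rho>r$ and $F\le r$, and where $F\ge0$ we have
\begin{equation}\label{3pt}
\lambda Q(X-Z)+(1-\lambda)Q(Y-Z)\le2rd.
\end{equation}
The condition $F\le0$ holds at $t=0$ and is closed in $t$. So we assume that it holds at $t_0$, and prove it on a short interval $[t_0,t_1]$.

\emph{A maximum exists.} Let $q=(0,u(0,t_0))$. If the interval is short, then $|u(x,t)-u(0,t_0)|\le|x|-c$ for $|x|\ge1$. So $W=Q(Z-q)+2nt+C$ is positive and proper on the solution. Suppose that $F>0$ somewhere. For small $\eps$, the function $\Phi=\frac12F^2-\eps W(Z,t)$ then has a positive supremum on $\{F>0\}$. Along a maximizing sequence, $Z$ is bounded and $d\ge F\ge c$.

For bounded $Z$ and $|X-Z|\ge1$ we have $Q(X-Z)\ge c|X-Z|$. By the hypothesis at infinity, for each $\delta>0$ we also have
\begin{equation}\label{nopast}
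y(Z)-y(X)\le\delta Q(X-Z)+C_\delta.
\end{equation}
The same holds for $Y$. Since $d\le y(Z)-y(P)$, \eqref{3pt} and \eqref{nopast} show that $d$ is bounded. Then $\lambda Q(X-Z)$ and $\lambda|X-Z|$ are bounded too.

Suppose $X\to\infty$. Along a subsequence, $\lambda\to0$, the points $Y$ and $Z$ converge, and $\lambda(X-Z)\to V$ with $Q(V)=0$. By \eqref{nopast}, $V\in J$. In the limit $Z-Y=(Z-P)+V$ is time-like, which is impossible. So $X$, and likewise $Y$, stays bounded. The supremum is therefore attained, with $t>t_0$, $0<\lambda<1$ and $X\ne Y$.

\emph{First derivatives.} Put $w=(Z-P)/d$ and $o=P+\rho w$. The ambient gradients of $F$ in $X$ and $Y$ are $\frac\lambda\rho(o-X)$ and $\frac{1-\lambda}\rho(o-Y)$, and they must be normal. The equation $F_\lambda=0$ says that $Q(o-X)=Q(o-Y)$, while always
\[
\lambda Q(o-X)+(1-\lambda)Q(o-Y)=-r^2.
\]
The time-like vectors $o-X$ and $o-Y$ have a space-like difference and the convex combination $\rho w$, so both point to the future. Hence $o-X=r\nu_X$, $o-Y=r\nu_Y$ and
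\[
\lambda\nu_X+(1-\lambda)\nu_Y=\tfrac\rho rw.
\]

\emph{Second derivatives.} In the plane spanned by $\nu_X$ and $\nu_Y$, the linear map exchanging a pair of orthonormal vectors sends $w,\nu_X,\nu_Y$ to unit vectors $e_1,e_1^X,e_1^Y$ orthogonal to them. Complete all three by the same orthonormal basis of the complement of this plane. Then $P_k=\lambda e_k^X+(1-\lambda)e_k^Y$ equals $\frac\rho re_1$ for $k=1$ and $e_k$ for $k\ge2$. At $Z$, choose $e_k^Z$ matched with $e_k$.

Let $\pi$ be the orthogonal projection onto $w^\perp$. The ambient derivatives of $F$ along $E_k$ satisfy $F'=-\langle w,e_k^Z\rangle$ and
\begin{align*}
F''&\ge-\frac{Q(\pi e_k^Z-P_k)}{d}+\frac{Q(P_k)-1}{\rho}\\
&\ge-\frac{Q(\pi e_k^Z-e_k)}{F}-\frac{Q(e_k-P_k)}{\rho-r}+\frac{Q(P_k)-1}{\rho},
\end{align*}
where we used $d=F+(\rho-r)$ and the Cauchy--Schwarz inequality in $w^\perp$. By \eqref{frames},
\[
\sum_k(FF''+F'^2)\ge-\sum_kQ(e_k^Z-e_k)+F\,\frac{\rho-r}{r\rho}\ge F\,\frac{\rho-r}{r\rho}.
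\]
But $F_t=\mu\frac{\rho-r}{r\rho}$ and $\Box W=0$. So $\Box\Phi<0$, a contradiction.
\end{proof}

\section{Barriers}\label{s:barriers}

From now on $s=-t\ge1$. Let $u\in\A(\phi)$, and let $K_s$ be the epigraph of $u(\cdot,-s)$. By Theorem \ref{convex}, $u$ is convex and $u_t\ge\Delta u\ge0$. So the sets $K_s$ are convex and increase with $s$, and $K_s+J=K_s$. Moreover, if $\mathsf B$ is a centered Gaussian vector with covariance $2(s-1)I$, then
\begin{equation}\label{gauss}
u(0,-1)\ge\mathbb E\,u(\mathsf B,-s).
\end{equation}

Let $D_s$ be the epigraph of
\[
\psi_s(x)=\max_{\theta\in S^{n-1}}\big(x\cdot\theta-\phi(\theta,-s)\big).
\]
By continuity of $\phi$, this function also has the expansion \eqref{asym}. Since $|Du|<1$, \eqref{asym} is equivalent to the following two conditions: $K_s\subset\inte D_s$, and for every $\eps>0$,
\begin{equation}\label{compact}
(D_s+\eps\e)\setminus\inte K_s\text{ is bounded, locally uniformly in }s.
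\end{equation}
In this form the setting is invariant under translations and under Lorentz transformations that preserve the future.

Unless stated otherwise, we move the origin up the $y$-axis so that $0\in K_1$ for each of the (at most two) solutions under discussion. Then \eqref{rate} gives
\begin{equation}\label{cones}
-cs^\gamma\e+J\subset D_s\subset-Cs^\gamma\e+J\qquad(s\ge1).
\end{equation}
In particular $(1-\delta)D_s+V\subset D_s$ if $|V|\le c\delta s^\gamma$. We put
\[
m(s)=-u(0,-s)\ge0,\qquad q_s=-m(s)\e\in\partial K_s.
\]
For two solutions $u_1,u_2\in\A(\phi)$ we write $K^i_s$ and $m_i$.

Part (a) of the next lemma is Ecker's barrier \cite{Eck}. Part (b) rests on the convexity of $H$ as a function of the radii of curvature, compare \cite{ALL}.

\begin{lem}\label{comp}
Let $s\le S$.
\begin{itemize}
\item[(a)] If $q\in D_s$ and $q+J_r\subset K_S$, then $q+J_{\sqrt{r^2+2n(S-s)}}\subset K_s$.
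\item[(b)] If $0\le\delta<1$ and $(1-\delta)K_S^1\subset K_S^2$, then
\[
(1-\delta)K_s^1+J_{\delta\sqrt{3n(S-s)}}\subset K_s^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
Raise the inner set by $\eps\e$. At each time $-\sigma\in[-S,-s]$ it lies in $D_\sigma+\eps\e$, so by \eqref{compact} it can meet the solution only in a fixed compact set. The usual maximum principle now gives (a), and also (b) for $\delta=0$.

Let $\delta>0$ and $b=\delta\sqrt{3n(S-\sigma)}$. At a first contact, the tangent hyperplane supports both summands. So $\partial K^2_\sigma$ is touched from above by the hypersurface $(1-\delta)X+b\nu(X)+\eps\e$, $X\in\partial K_\sigma^1$. Its principal curvatures are
\[
\frac{\kappa_i}{1-\delta+b\kappa_i}\le(1-\delta)\kappa_i+\frac{\delta^2}b,
\]
and its normal speed is $(1-\delta)H+\frac{3n\delta^2}{2b}$. The speed exceeds the mean curvature, so there is no first contact.
\end{proof}

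\begin{lem}\label{drop}
Suppose that $s\ge2$, $|p-\theta|\ge1/\Lambda$ and
\[
u(x,-s)\ge\max\{p\cdot x-a\sqrt s,\ \theta\cdot x-\Lambda\sqrt s\}\quad\text{for all }x.
\]
Then $a\ge c(\Lambda)>0$.
\end{lem}

\begin{proof}
Since $0\in K_s$, we have $a\ge0$. So \eqref{gauss} gives
\[
0\ge-a\sqrt s+\mathbb E\big((\theta-p)\cdot\mathsf B-\Lambda\sqrt s\big)_+\ge(c(\Lambda)-a)\sqrt s.\qedhere
\]
\end{proof}

\section{Crossing solutions}\label{s:cross}

We say that $u_1,u_2\in\A(\phi)$ \emph{cross} if $u_1-u_2$ takes both signs at some time. By Lemma \ref{comp}(b), it then does so at all earlier times. By the same lemma and the strong maximum principle, solutions which do not cross are equal or strictly ordered. So the uniqueness statements in Theorem \ref{main} amount to ruling out crossing.

A \emph{pair} at time $t=-s$ consists of points
\[
X\in\partial K_s^1\setminus K_s^2,\qquad Y\in\partial K_s^2\setminus K_s^1.
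\]
Both lie on the graph of $\min(u_1,u_2)$, so $z=\sqrt{Q(X-Y)}$ is positive. Let
\[
f(X,t)=\min\{r:X+J_r\subset K_s^2\},\qquad g(Y,t)=\min\{r:Y+J_r\subset K_s^1\}.
\]
Thus $f$ is the largest value of $\sqrt{-Q(U-X)}$ over $U\in\partial K^2_s\cap(X+J)$. By \eqref{compact} it is continuous, and it is attained at a point $U=X+f\nu(U)$. Let $V\in\partial K_s^1$ be the corresponding point for $Y$. Lemma \ref{comp}(a) shows that
\begin{equation}\label{lag}
f^2\le2nS\quad\text{if }X\in K_S^2,
\end{equation}
and likewise for $g$.

On a compact set the graphs are uniformly space-like. There $f$ and $g$ are at most a constant times $|u_1-u_2|$, which vanishes somewhere between $X$ and $Y$. Hence $fg\le Cz^2$ on bounded sets of pairs.

\begin{lem}\label{two}
Suppose that $f$ and $g$ are bounded for $t\in[t_0,t_1]$, and let $0\le\beta<1$. Let $\omega(z,t)$ be smooth and positive for $z>0$ and $t>t_0$, and nondecreasing and concave in $z$. Let $\ell(X,t)$ be smooth, affine in $X$, and at least $1$ on $D_{-t}$. Put
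\[
\mathcal R=\frac{fg}{\omega^{2-2\beta}(\ell_X\ell_Y)^\beta},\qquad \ell_X=\ell(X,t),\quad\ell_Y=\ell(Y,t).
\]
Suppose that $\mathcal R>\Theta>0$ at some pair, while $\limsup\mathcal R\le\Theta$ along bounded sequences of pairs with $z\to0$ or $t\to t_0$. Then there is a pair where $\mathcal R>\Theta$ and
\begin{equation}\label{key}
2(1-\beta)\frac{\omega_t-4\omega_{zz}}\omega+\beta\Big(\frac{\ell_t}\ell(X)+\frac{\ell_t}\ell(Y)\Big)+|A(U)|^2+|A(V)|^2\le0.
\end{equation}
\end{lem}

\begin{proof}
\emph{The numerator.} Fix $(X,t)$, write $A=A(U)$, and let $\pi$ be the orthogonal projection onto $\nu(U)^\perp$. For $(X',t')$ near $(X,t)$ in $\R^{n,1}\times\R$, take the point $\exp_U((I+fA)\pi(X'-X))$ of the second solution, and move it normally to a point $U'$ at time $t'$. On the first solution, the smooth function $\underline f=\sqrt{-Q(U'-X')}$ touches $f$ from below at $(X,t)$. There $\underline f_t=H(U)$, and since $A\ge0$,
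\[
D^2\underline f=\big(A(I+fA)^2-fA^2\big)(\pi\,\cdot,\pi\,\cdot)\ge(A+fA^2)(\pi\,\cdot,\pi\,\cdot).
\]
Diagonalizing $A$ and using \eqref{frames}, we get $\Box\underline f\le-f|A|^2$. The same applies to $g$.

\emph{The denominator.} For a positive function $G$ of $(X,Y,t)$ put
\[
\mathcal P(G)=\Box\log G-|\nabla\log G|^2.
\]
Then $\mathcal P(G_1^{1-\beta}G_2^\beta)\ge(1-\beta)\mathcal P(G_1)+\beta\mathcal P(G_2)$. If $G_1$ depends only on $(X,t)$ and $G_2$ only on $(Y,t)$, then $\mathcal P(G_1G_2)=\Box G_1/G_1+\Box G_2/G_2$ for any choice of bases.

Let $v=(X-Y)/z$ and let $R$ be the reflection in $v^\perp$. Choose bases $e_k$ at $X$ and $e_k'$ at $Y$ such that $e_k$ and $Re_k'$ are matched. The function $L=\log Q(X-Y)$ satisfies
\begin{align*}
E_kL&=\frac2z\langle v,e_k+Re_k'\rangle,\\
D^2L(E_k,E_k)&=\frac2{z^2}\big(Q(e_k-Re_k')-2\langle v,e_k\rangle^2-2\langle v,e_k'\rangle^2\big).
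\end{align*}
Put $N=|\nabla L|^2$ and $\Gamma=\sum_k(E_kL)^2$. Then $\Gamma\le2N$, and \eqref{frames} gives $\Box L\ge N$ and $\Gamma\ge16/z^2$. As a function of $L$, $\log\omega^2$ has first derivative $a=z\omega_z/\omega\in[0,1]$ and second derivative $\frac12(a-a^2+z^2\omega_{zz}/\omega)$. Therefore
\[
\mathcal P(\omega^2)\ge\frac{2\omega_t}\omega+(a-a^2)\Big(N-\frac\Gamma2\Big)-\frac{z^2\Gamma\omega_{zz}}{2\omega}\ge2\,\frac{\omega_t-4\omega_{zz}}\omega.
\]

\emph{The maximum.} Since $\phi>0$, the function $W=Q+2nt+C$ is positive and proper on both solutions for $t\in[t_0,t_1]$. In $\mathcal R$, replace $f$ and $g$ by $(f-\eps W)_+$ and $(g-\eps W)_+$, which have compact support. For small $\eps$ the new quotient attains a maximum greater than $\Theta$, at a pair with $t>t_0$. Replace $f$ and $g$ there by the smooth functions touching them from below. As $\Box W=0$, the value of $\mathcal P$ on the numerator is at most $-|A(U)|^2-|A(V)|^2$. At a maximum it is at least the value of $\mathcal P$ on the denominator. This is \eqref{key}.
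\end{proof}

\begin{lem}\label{heat}
Let $f,g,\beta,\ell$ be as in Lemma \ref{two}, with $\ell$ independent of $t$. Let $\omega$ be the solution of $\omega_t=4\omega_{zz}$ on $z>0$ with $\omega(0,t)=0$, starting at $t_0$ from a positive, nondecreasing, concave function. If $\mathcal R\le1$ at time $t_0$, then $\mathcal R\le1$ on $[t_0,t_1]$.
\end{lem}

\begin{proof}
The three properties of the initial function are preserved. Apply Lemma \ref{two} with $\Theta=1$ to $\omega+\eps(1+t-t_0)$, for which \eqref{key} cannot hold.
\end{proof}

\begin{thm}\label{liouville}
If $f,g\le C\sqrt s$ for all large $s$, then $u_1$ and $u_2$ do not cross.
\end{thm}

\begin{proof}
We consider only large $s$, and use Lemma \ref{heat} with $\beta=0$ on $[-2s,-s]$. The initial function $C\sqrt{2s}$ gives $\sqrt{fg}\le C\sqrt{2s}\erf(z/(4\sqrt s))$ at time $-s$. So the supremum $\Theta$ of $\sqrt{fg}/z$, over all pairs and all large $s$, is finite. If the solutions cross, it is positive.

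Now take the initial function $\min\{\Theta z,C\sqrt{2s}\}$. By concavity,
\[
\sqrt{fg}\le\omega_z(0,-s)\,z=\Theta\erf\Big(\frac{C\sqrt2}{4\Theta}\Big)z
\]
at time $-s$. This contradicts the definition of $\Theta$.
\end{proof}

To make use of the curvature terms in \eqref{key} we need a lower bound for them.

\begin{lem}\label{harnack}
If $Y\in K^1_{s+\Lambda g^2}$, then $H(V)\ge c(n,\Lambda)/g$. The same holds for $X$, $f$ and $U$.
\end{lem}

\begin{proof}
By an isometry, a parabolic rescaling and a time translation, assume that $Y=0$, $V=\e$ and $t=0$. Then $u=u_1$ satisfies $u\le\sqrt{1+|x|^2}$ for $t\le0$, with $u(0,0)=1$ and $u(0,-\Lambda)\le0$. Choose $t_1\in(-\Lambda,0)$ with $u(0,t_1)=\frac12$.

For $|x|\le\frac18$ and $t_1\le t\le0$, the tangent hyperplane at $x$ has height at least $\frac14$ over the origin, and it lies below $J_1$. Hence $1-|Du|^2\ge\frac1{16}$, and the equation is uniformly parabolic on this cylinder. As $u$ is Lipschitz in $x$, the function $u(0,\cdot)$ has a uniform modulus of continuity on $[t_1,0]$. So there is $t_2\in[t_1+c,-c]$ with $u_t(0,t_2)\ge1/(4\Lambda)$.

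The function $u_t\ge0$ solves the linearized equation, whose coefficients are bounded for $|x|\le\frac1{16}$ and $t\ge t_1+c/2$ by interior estimates. The Harnack inequality gives $H(V)=u_t(0,0)\ge c(n,\Lambda)$.
\end{proof}

\section{Slow asymptotes}\label{s:slow}

\begin{thm}\label{slow}
If $\phi\le\sqrt{n|t|}$ for large $|t|$, then $\A(\phi)$ is empty. If $\gamma=\frac12$, then no two solutions in $\A(\phi)$ cross.
\end{thm}

\begin{proof}
For the first claim we do not move the origin. Since $u(\cdot,-s)\ge\psi_s\ge|x|-\sqrt{ns}$, \eqref{gauss} gives
\[
u(0,-1)\ge2\sqrt{n(s-1)/\pi}-\sqrt{ns},
\]
and the right side tends to infinity.

For the second claim, apply Lemma \ref{drop} to the tangent hyperplane at $q_s$, of slope $p$, and to a unit vector $\theta$ with $|p-\theta|\ge1$. We get $m(s)\ge c\sqrt s$ for $s\ge2$. By \eqref{cones}, $D_s\subset K_{Cs}$ for both solutions. Now \eqref{lag} and Theorem \ref{liouville} apply.
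\end{proof}

\section{Fast asymptotes}\label{s:fast}

In this and the next two sections, $\gamma>\frac12$. For $u\in\A(\phi)$, let $\CC$ be the set of vectors $V$ for which there are sequences with
\[
S_k\to\infty,\qquad\lambda_k/\sqrt{S_k}\to\infty,\qquad V_k\to V,\qquad\lambda_kV_k\in K_{S_k}.
\]
This is a closed cone with $\CC+J=\CC$, and it does not depend on the choice of origin.

\begin{thm}\label{slope}
One of the following holds.
\begin{itemize}
\item $\CC=\R^{n,1}$, and $u$ is the least element of $\A(\phi)$.
\item $\CC=\{y\ge p\cdot x\}$ with $|p|\le1$, and $u(\sqrt s\,x,-s)/\sqrt s\to p\cdot x$ locally uniformly as $s\to\infty$. In particular $m(s)=o(\sqrt s)$, and $u$ has slope $p$.
\end{itemize}
\end{thm}

The proof uses the following estimate.

\begin{lem}\label{fill}
If $q\in K_s$ and $|q|\le\Lambda s^\gamma$, then
\[
\big((q+\CC)\cap D_s\big)+J_{C\sqrt s}\subset K_s,
\]
where $C$ depends only on $n$, $\gamma$, $\Lambda$ and the constants in \eqref{cones}.
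\end{lem}

\begin{proof}
Let $V\in\CC$ and $q+V\in D_s$. After replacing $V$ by $V+\eps\e$, we have $q+\lambda_kV\in K_{S_k}$ for large $k$. Put
\[
\lambda(\sigma)=\min\big\{\lambda_k,\max\{1,c(\sigma/s)^\gamma\}\big\},\qquad s\le\sigma\le S_k.
\]
If $c$ is small, then $\lambda(s)=1$, and $q+\lambda(\sigma)V\in D_\sigma$ by \eqref{cones}.

Consider the inclusion $q+\lambda(\sigma)(V+J_b)\subset K_\sigma$. By convexity it holds for $\sigma=S_k$ and $b=0$. Suppose it holds for $\sigma$ and $b$, and let $s\le\sigma'<\sigma$. Since $q\in K_\sigma$, we also have $q+\lambda(\sigma')(V+J_b)\subset K_\sigma$. By Lemma \ref{comp}(a), the inclusion then holds for $\sigma'$, with $b^2$ increased by $2n(\sigma-\sigma')/\lambda(\sigma')^2$. Iterating over finer and finer partitions gives $q+V+J_b\subset K_s$, where
\[
b^2=2n\int_s^{S_k}\frac{d\sigma}{\lambda(\sigma)^2}\le Cs+\frac{2nS_k}{\lambda_k^2}.
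\]
Let $k\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
First suppose that $m(s)/\sqrt s$ is unbounded. Then $-\e\in\CC$, so $\CC=\R^{n,1}$. By Lemma \ref{fill} with $q=0$, for each $\delta>0$ we have $(1-\delta)D_S\subset K_S$ for large $S$. In particular $m(s)\ge cs^\gamma$ for large $s$.

Let $u_1\in\A(\phi)$ be arbitrary. If $(1-\delta)K^1_{2s}\subset K_{2s}$, then Lemma \ref{comp}(b) gives $(1-\delta)K_s^1+\delta\sqrt{3ns}\,\e\subset K_s$. Taking convex combinations with $q_s$, we get
\[
(1-\delta')K^1_s\subset K_s\quad\text{for some }\delta'\le\delta\big(1+\sqrt{3ns}/m(s)\big).
\]
The product of these factors over $s=2^j$ converges, and $\delta$ can be taken arbitrarily small at the start. So $K_s^1\subset K_s$ for all large $s=2^j$, and hence for all $s$.

Now suppose that $m(s)\le C\sqrt s$. Given any $S_k\to\infty$, let
\[
u^k(x,t)=S_k^{-1/2}u(S_k^{1/2}x,S_kt).
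\]
Along a subsequence, $u^k(\cdot,-1/j)$ converges locally uniformly to a convex function $v_j$ for every $j\in\mathbf N$. The $v_j$ increase to a convex, $1$-Lipschitz function $v\le|x|$.

The epigraph of $v$ is $\CC$. Indeed, if $V$ lies in it, then $S_k^{1/2}(V+\e/j)\in K_{S_k/j}$ for every $j$ and large $k$, so $V\in\CC$. Conversely, if $V\in\CC$, then $cs^\gamma V+C\sqrt s\,\e\in K_s$ by Lemma \ref{fill}. Scaling this point towards $0\in K_s$ shows that $V$ lies in the epigraph of every $v_j$. In particular, $v$ is homogeneous of degree one.

We claim that $v_1=v$. Let $v$ be differentiable at $x_0$ with gradient $p$, let $x_1\in\R^n$, and put $a=v_1(x_1)-p\cdot x_1$. The epigraph of $v_1$ is closed and convex and contains the cone $\CC$. So $v_1\le v_1(x_1)+v(\,\cdot-x_1)$, and therefore
\begin{equation}\label{farout}
v_1(\lambda x_0+x)\le v(\lambda x_0)+a+p\cdot x+o(1)\quad\text{as }\lambda\to\infty,
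\end{equation}
locally uniformly in $x$.

Given $\eps>0$, choose $q$ and $r$ with
\[
q+J_r\subset\{y\ge p\cdot x\},\qquad\eps\e\in q+J_{\sqrt{r^2+2n}}.
\]
If $|p|<1$, take a large hyperboloid tangent to the hyperplane at $0$. If $|p|=1$, take $r=0$ and let $q$ be a large negative multiple of $(p,1)$. Put $P=(\lambda x_0,v(\lambda x_0)+a+2\eps)$. The set $J_r+\eps\e$ lies in the future of a compact part of $J_r$. So by \eqref{farout}, for large $\lambda$ and then large $k$, the epigraph of $u^k(\cdot,-1)$ contains $P+q+J_r$.

Since $\gamma>\frac12$, for each $j$ the point $P+q$ lies in $S_k^{-1/2}D_{S_k/j}$ for large $k$. By Lemma \ref{comp}(a), $P+\eps\e$ lies in the epigraph of every $v_j$, and so in that of $v$. This means $a+3\eps\ge0$. Hence $v_1\ge p\cdot x$ for every gradient $p$ of $v$, which proves the claim.

Finally, \eqref{gauss} shows that a Gaussian mean of $v_1=v$ is nonpositive. As $v(x)+v(-x)\ge0$, the function $v$ must be linear. It is determined by $\CC$, so it does not depend on the sequence $S_k$. The gradients converge by convexity.
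\end{proof}

\section{Space-like slope}\label{s:space}

\begin{thm}\label{spacelike}
Two solutions in $\A(\phi)$ with the same half-space $\CC=\{y\ge p\cdot x\}$, where $|p|<1$, do not cross.
\end{thm}

\begin{proof}
By a Lorentz transformation we may assume that $p=0$. Lemma \ref{fill} with $q=0$ gives
\begin{equation}\label{disc}
u_i(x,-s)\le C\sqrt s\quad\text{for }|x|\le cs^\gamma.
\end{equation}
Since $m_i(s)\le C\sqrt s$, convexity gives $|Du_i(0,-s)|\le Cs^{1/2-\gamma}$. Using the tangent hyperplane at $q_s$ for $|x|\le Cs^\gamma$ and \eqref{cones} elsewhere, we get $u_i(\cdot,-s)\ge-C\sqrt s$.

Let $X=(x,y)$ be the first point of a pair, with $s$ large. If $y\ge0$, then $f\le C\sqrt s$ by Lemma \ref{fill}. If $y<0$, then $|x|\le Cs^\gamma$ and $y\ge-C\sqrt s$. Apply \eqref{disc} at time $-S$, where $S$ is a large fixed multiple of $s$. It shows that $K_S^2$ contains the horizontal section of $X+J$ at height $C\sqrt S$, and hence the part of $X+J$ above it. So $X+J_{C'\sqrt s}\subset K_S^2$, and Lemma \ref{comp}(a) again gives $f\le C\sqrt s$. The same holds for $g$, and Theorem \ref{liouville} applies.
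\end{proof}

\section{Light-like slope}\label{s:light}

\begin{thm}\label{lightlike}
Let $|p|=1$. If $\gamma>1$, no solution in $\A(\phi)$ has $\CC=\{y\ge p\cdot x\}$. If $\gamma\le1$, no two such solutions cross.
\end{thm}

We take $p=(1,0,\dots,0)$ and use the coordinates
\[
\xi=x_1+y,\qquad\eta=x_1-y,\qquad x'=(x_2,\dots,x_n).
\]
Then $Q=\xi\eta+|x'|^2$, $\CC=\{\eta\le0\}$ and $q_s+\CC=\{\eta\le m(s)\}$. Throughout this section $s$ is large, depending on $\delta$ where that appears.

\begin{lem}\label{null}
Let $0<\delta\le\frac12$. With constants independent of $\delta$, the following hold.
\begin{itemize}
\item[(a)] $K_s$ contains $(1-\delta)D_s\cap\{\eta\le m(s)-C\delta^{-1}s^{1-\gamma}\}$.
\item[(b)] If $\delta\le\frac14$, then $K_s$ contains $\delta D_s\cap\{\eta\le m(s)-C\delta s^{1-\gamma}\}$.
\item[(c)] On $K_s$ we have $\eta\le m(s)+Cs^{1-\gamma}(1+\xi_+/s^\gamma)$.
\item[(d)] $m(2s)-m(s)\le Cs^{1-\gamma}$ and $m(s)\ge cs^{1-\gamma}$.
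\end{itemize}
\end{lem}

\begin{proof}
(a) Let $V$ be the vector in $\partial J_{C\sqrt s}$ with $\xi=c\delta s^\gamma$ and $x'=0$. If $X$ is in the given set, then $X-V\in(q_s+\CC)\cap D_s$. Apply Lemma \ref{fill}.

(b) If $X$ is in the given set, then $q_s+(X-q_s)/(4\delta)$ lies in $\frac12D_s$, since $m(s)=o(s^\gamma)$. By (a) this point is in $K_s$, and by convexity so is $X$.

(c) The supporting half-space at $q_s$ has the form
\begin{equation}\label{support}
\eta-m\le b(\xi+m)+b'\cdot x',\qquad b>0.
\end{equation}
By (a) it contains all points with $\eta-m=-Cs^{1-\gamma}$ and $|\xi+m|,|x'|\le cs^\gamma$. So $b+|b'|\le Cs^{1-2\gamma}$. We may assume that $\eta\ge0$, and then $|x'|\le\xi_++Cs^\gamma$ by \eqref{cones}.

(d) By (a), the point with $\xi=-cs^\gamma$, $\eta=m(2s)-Cs^{1-\gamma}$ and $x'=0$ lies in $K_{2s}\cap D_s$. By Lemma \ref{comp}(a), $K_s$ contains a point with $\xi=0$ and $\eta=m(2s)-C's^{1-\gamma}$. Now (c) gives the first inequality.

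For the second, apply the boost $(\xi,\eta)\mapsto(s^{1/2-\gamma}\xi,s^{\gamma-1/2}\eta)$. In the new coordinates $K_s$ lies above $y=-x_1-C\sqrt s$. By \eqref{support} it also lies above $y=\tilde p\cdot x-m(s)s^{\gamma-1/2}$, where $1+\tilde p_1=2/(1+bs^{2\gamma-1})\ge c$. Apply Lemma \ref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lightlike}]
If $\gamma>1$, then $m$ is bounded by (d). Letting $s\to\infty$ in (c) shows that $\eta\le\sup m$ on every $K_s$. But the supremum of $\eta$ on $K_s$ is $\phi(p,-s)$, which is unbounded.

Now let $\gamma\le1$, and let $u_1$ and $u_2$ be two solutions with $\CC=\{\eta\le0\}$.

\emph{Step 1: growth of $f$ and $g$.} If $\gamma<1$, then (d) gives $cs^{1-\gamma}\le m_i(s)\le Cs^{1-\gamma}$. If $\gamma=1$, then $m_i(s)=\log s+O(1)$ in suitable coordinates, as we show in the Appendix. In both cases, (b) with a small fixed $\delta$ has the following consequence. For each $\Lambda$ there is a $C$ such that, for $S\ge s$,
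\begin{equation}\label{swallow}
D_s\cap\{\eta\le\max_im_i(S)+\Lambda S^{1-\gamma}\}\subset K^1_{CS}\cap K^2_{CS}.
\end{equation}
Since $\eta$ is bounded above on $D_s$, \eqref{lag} shows that $f$ and $g$ are bounded on compact time intervals.

For a pair at time $-s$, put $\sigma_X=s+\xi_+(X)^{1/\gamma}$ and define $\sigma_Y$ likewise. We claim that
\begin{equation}\label{growth}
f^2\le C\min\{\sigma_X,z^2+\sigma_Y\},\qquad g^2\le C\min\{\sigma_Y,z^2+\sigma_X\}.
\end{equation}
By (c) and \eqref{swallow} with $S=\sigma_X$, we have $X\in K^2_{C\sigma_X}$, so $f^2\le C\sigma_X$. Next let $S=z^2+\sigma_Y$. If $\xi(X)\le2S^\gamma$, then $\sigma_X\le CS$. Otherwise $\xi(X-Y)\ge S^\gamma$, and $Q(X-Y)\le S$ gives
\[
\eta(X)\le\eta(Y)+S^{1-\gamma}\le m_2(S)+CS^{1-\gamma}.
\]
So $X\in K^2_{CS}$ by \eqref{swallow}. This proves \eqref{growth} for $f$, and $g$ is symmetric.

\emph{Step 2: an almost quadratic bound.} For $S\ge s$ put $w=1+\xi_+/S^\gamma$. By \eqref{growth},
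\begin{equation}\label{crude}
fg\le CS(w_Xw_Y)^{1/(2\gamma)}.
\end{equation}
We claim that there are arbitrarily small $\beta>0$ such that
\begin{equation}\label{boot}
fg\le C_\beta S^\beta z^{2-2\beta}(w_Xw_Y)^\beta\quad\text{for all pairs and all }S\ge s.
\end{equation}
For $\beta=1$ this follows from \eqref{crude}. Assuming it for $\beta$, we prove it for $\beta'$, where $1/\beta'=1/\beta+2\gamma-1$.

Consider a pair at time $-2S$, with $\sigma_Y\le\sigma_X$, say. Measure $fg$, $z^2$, $\sigma_X$ and $\sigma_Y$ in units of $2S$. We show that
\begin{equation}\label{initial}
fg\le C(1+z)^{2-2\beta'}(\sigma_X\sigma_Y)^{\gamma\beta'}.
\end{equation}
If $z^2\ge\sigma_Y$, let $M=\min\{z^2,\sigma_X\}\ge\sigma_Y\ge1$. Then \eqref{growth} gives
\[
fg\le C(M\sigma_Y)^{1/2}\le CM^{1-\beta'}(M\sigma_Y)^{\beta'/2},
\]
which implies \eqref{initial}. If $z^2\le\sigma_Y$, then \eqref{growth}, and \eqref{boot} with $\sigma_Y$ in place of $S$, give
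\[
fg\le C\sigma_Y\quad\text{and}\quad fg\le Cz^{2-2\beta}\sigma_Y^\beta(\sigma_X/\sigma_Y)^{\gamma\beta}.
\]
The geometric mean of these, with weights $1-\beta'/\beta$ and $\beta'/\beta$, implies \eqref{initial}.

Return to the original units. Apply Lemma \ref{heat} from time $-2S$, with exponent $\beta'$ and $\ell=C_0+\xi/S^\gamma$. For large $C_0$, this $\ell$ is at least $1$ and comparable to $w$ on $D_{2S}$. By \eqref{initial} we may take $\omega$ to be $CS^{\beta'/(2-2\beta')}$ times
\[
z+\sqrt S\erf\Big(\frac z{4\sqrt{2S-s}}\Big).
\]
For $s\le S$ this expression is at most $2z$. So \eqref{boot} holds for $\beta'$, and the claim follows by iteration.

Interpolating between \eqref{crude} and \eqref{boot} with $S=s$, we obtain
\begin{equation}\label{holder}
fg\le C_{\alpha,\beta}\,s^\alpha z^{2-2\alpha}(w_Xw_Y)^\beta\quad\text{whenever }0<\alpha<\min\{1,2\gamma\beta\}.
\end{equation}

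\emph{Step 3: no crossing.} Suppose that there is a pair. Put $\mu=\gamma-\frac12$ and $\ell=C_0+\xi/s^\gamma$. For small $\beta>0$ define $\alpha$, $a$ and $\omega$ by
\[
1-\alpha=(1-\beta)(1-\mu\beta),\quad a=(1+\tfrac32\mu)\beta,\quad\omega=s^{a/(2-2\beta)}z^{1-\mu\beta}.
\]
Then $\alpha<a<2\gamma\beta$ and
\[
\mathcal R=\frac{fg}{s^az^{2-2\alpha}(\ell_X\ell_Y)^\beta}.
\]
At a fixed pair we have $\mathcal R>\Theta$, for some $\Theta>0$ independent of $\beta$. By \eqref{holder}, $\mathcal R\to0$ uniformly as $s\to\infty$. Also $\mathcal R\to0$ as $z\to0$ on bounded sets. Lemma \ref{two} therefore gives a pair where $\mathcal R>\Theta$ and
\[
\frac{\mu\beta}{2s}+\frac{\mu\beta}{z^2}+|A(U)|^2+|A(V)|^2\le\frac{\gamma C_0\beta}s\Big(\frac1{\ell_X}+\frac1{\ell_Y}\Big).
\]
In the rest of the proof all constants are independent of $\beta$. The last inequality gives
\begin{equation}\label{smallA}
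\min\{\ell_X,\ell_Y\}\le C,\qquad z^2\ge cs,\qquad|A(U)|^2+|A(V)|^2\le C\beta/s.
\end{equation}
By symmetry assume that $\ell_Y\le C$, so that $\sigma_Y\le Cs$. By Step 1, $Y\in K^1_{Cs}$, $g\le C\sqrt s$ and $f\le Cz$. On the other hand,
\[
fg\ge\Theta s^\alpha z^{2-2\alpha}\ge cz\sqrt s,
\]
so $g\ge c\sqrt s$. Lemma \ref{harnack} now gives $H(V)\ge c/\sqrt s$. For small $\beta$ this contradicts \eqref{smallA}.
\end{proof}

\section{Existence}\label{s:exist}

\begin{thm}\label{exist}
Let $\gamma\ge\frac12$. Suppose that $\A(\phi)$ is nonempty or that $\phi\ge5\sqrt{n|t|}$ for large $|t|$. Then $\A(\phi)$ has a least element $u_*$, and every $h>u_*(0,-1)$ equals $u(0,-1)$ for some $u\in\A(\phi)$. If $\gamma>\frac12$, then $u$ can be chosen with any slope $|p|<1$. If $\frac12<\gamma\le1$, it can also be chosen with any slope $|p|=1$.
\end{thm}

\begin{proof}
Move the origin up the $y$-axis so that \eqref{cones} holds. Fix $p$ as in the statement, with $p=0$ if $\gamma=\frac12$.

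\emph{Approximation.} Let $k$ be a large power of $2$, and put $\eps_k=k^{-\gamma-1}$. For $s\le k$ and suitable $C$ we have
\[
\psi_s^k:=(1-\eps_k)\psi_s-C\eps_kk^\gamma\le\psi_s.
\]
For $\tau\in\R\cup\{\infty\}$, start at time $-k$ from
\[
\max\{\psi_k^k(x),\ (1-\eps_k)p\cdot x-\tau\}.
\]
Evolve by \eqref{pde}, and at each time $-s\in\frac1k\mathbf Z$ replace the function by its maximum with $\psi_s^k$. Call the result $u_k$.

For data with Lipschitz constant $1-\eps_k$ the Cauchy problem is uniformly parabolic. It has a unique Lipschitz solution, and it preserves order, the Lipschitz constant and convexity \cite{GGIS,Lie}. So $u_k$ is convex in $x$, nondecreasing in $t$, and satisfies \eqref{gauss}. It stays below any solution that starts above it and lies above $\psi$, because the difference tends to infinity with $|x|$. In particular, Lemma \ref{comp}(a) holds for $u_k$.

First take $\tau=\infty$. Then $u_k$ lies below every element of $\A(\phi)$. If $\phi\ge5\sqrt{ns}$ for large $s$, then Lemma \ref{comp}(a) and $5-\sqrt2\ge5/\sqrt2$ show inductively that $u_k(0,-s)\le-5\sqrt{ns/2}$ for all large powers $s\le k$ of $2$. One more application bounds $u_k(0,-1)$. So under either hypothesis $u_k(0,-1)$ is bounded. We show below that a subsequence of the $u_k$ then converges to an element of $\A(\phi)$. This will be the least element $u_*$.

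The value $u_k(0,-1)$ is continuous in $\tau$. It tends to $\infty$ as $\tau\to-\infty$, and for large $\tau$ it is the same as for $\tau=\infty$. So, given $h>u_*(0,-1)$, we can instead choose $\tau=\tau_k$ with $u_k(0,-1)=h$. The rest of the proof covers both choices.

\emph{The limit.} For $s<S$, Lemma \ref{comp}(a) gives
\[
u_k(x,-S)\le u_k(x,-s)\le\max\{u_k(x,-S),\psi_s(x)\}+\sqrt{2n(S-s)}.
\]
Also $u_k(\cdot,-S)\ge\psi_S-o(1)$ locally uniformly. So a subsequence converges locally uniformly to a continuous function $u\ge\psi$. Let $K_s$ be its epigraphs. The limit satisfies \eqref{gauss}, and Lemma \ref{comp}(a) with $r=0$.

It also has the following comparison property. If a solution $v$ starts below $u$, and $\limsup_{|x|\to\infty}(v-u)\le0$ uniformly in time, then $v\le u$. To see this, compare $v-\eps$ with $u_k$ on a large ball.

\emph{Regularity.} Fix $t_0\le-1$ and $\theta\in S^{n-1}$. Let $\Lambda-1\ge0$ be a Lipschitz constant of $\phi$ in $t$ on $[t_0-1,t_0]$. On this interval, the comparison property applies to the translating solution
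\[
v=\Lambda(t-t_0)+\frac1\Lambda\log\Big(e^{\Lambda(x\cdot\theta-\phi(\theta,t_0))}+e^{\Lambda(-x\cdot\theta-\phi(-\theta,t_0))}\Big).
\]
Hence $u(x,t_0)>x\cdot\theta-\phi(\theta,t_0)$, and so $u>\psi$.

If $u$ had a subgradient $\theta\in S^{n-1}$ at $x$, then $\sup_{K_s}(x\cdot\theta-y)$ would be attained and less than $\phi(\theta,-s)$. We show next, without using regularity, that this supremum equals $\phi(\theta,-s)$. So all subgradients have length less than $1$. On each compact set and for large $k$, we then have $|Du_k|\le1-c$, and the replacements do not change $u_k$. By interior estimates, $u$ is a smooth solution.

\emph{The asymptotes.} Let $K_\infty=\bigcup_sK_s$. We claim that $D_s\setminus K_\infty$ is bounded for every $s$. If $\gamma=\frac12$, the proof of Theorem \ref{slow} gives $u(0,-s)\to-\infty$, so $K_\infty=\R^{n,1}$.

Let $\gamma>\frac12$. Put $\CC_0=\{y>p\cdot x\}$ and $q=\sup_ku_k(0,-1)\,\e$. The proof of Lemma \ref{fill} applies to $u_k$ and $V\in\CC_0$, with $S_k=k$ and $\lambda(\sigma)=\max\{1,c(\sigma/s)^\gamma\}$. Indeed, $q+\lambda(k)V$ lies above the initial graph for large $k$. In the limit we get
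\begin{equation}\label{limitfill}
\big((q+\CC_0)\cap D_s\big)+J_{C\sqrt s}\subset K_s.
\end{equation}
By convexity $K_\infty\supset q+\CC_0$. This proves the claim if $|p|<1$.

If $|p|=1$, use the coordinates of Section \ref{s:light}. Either $K_\infty=\R^{n,1}$, or $\eta_0=\sup_{K_\infty}\eta$ is finite. In the second case $K_S$ lies in the wedge $\{\xi\ge-CS^\gamma,\ \eta\le\eta_0\}$. Comparison with the product of an expanding hyperbola and $\R^{n-1}$ gives
\[
(\xi+CS^\gamma)(\eta_0-\eta)\ge2(S-s)\quad\text{on }K_s.
\]
Let $S\to\infty$. Since $\gamma\le1$, we get $\eta\le\eta_0-2/C$ on every $K_s$, contradicting the definition of $\eta_0$. The claim follows.

So for large $r$, the point $P=(r\theta,\psi_s(r\theta))$ lies in some $K_S$. By Lemma \ref{comp}(a), $K_s$ contains a hyperboloid centered at $P$. Hence
\[
\lim_{r'\to\infty}\big(r'-u(r'\theta,-s)\big)\ge r-\psi_s(r\theta).
\]
The right side tends to $\phi(\theta,-s)$ as $r\to\infty$, and $u\ge\psi$ gives the opposite inequality. The convergence in $r'$ is monotone, so it is locally uniform by Dini's theorem. Thus $u\in\A(\phi)$.

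Finally, if $\gamma>\frac12$, then \eqref{limitfill} shows that $\CC\supset\CC_0$. When $u\ne u_*$, Theorem \ref{slope} shows that $u$ has slope $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convexity follows from Theorem \ref{convex}. The cases $\gamma\le\frac12$ follow from Theorems \ref{slow} and \ref{exist}. Let $\gamma>\frac12$. Theorem \ref{exist} gives all the listed solutions. Any solution $u\ne u_*$ has a slope by Theorem \ref{slope}, and $u(0,-1)>u_*(0,-1)$ by the strong maximum principle. By Theorems \ref{spacelike} and \ref{lightlike}, the slope is one of those listed, and two solutions with the same slope do not cross. If they also agree at $(0,-1)$, they are equal.
\end{proof}

Two consequences are worth noting. If $\gamma>\frac12$ and $\phi$ is independent of $\theta$, then every solution of slope $p$ is invariant under the rotations fixing $p$. Also, by its construction, $u_*$ lies below any ancient solution with the same asymptotes, even one that stops at an earlier time. So $u_*$ translates if $\phi=\phi_0(\theta)-t$, and it contracts self-similarly if $\phi=\sqrt{|t|}\,\phi_0(\theta)$.

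\section*{Appendix}

Here $\gamma=1$ and $\CC=\{\eta\le0\}$. We prove the estimate $m(s)=\log s+O(1)$ used in Section \ref{s:light}. Both barriers are perturbations of the translating curve $\xi=e^\eta+t$ of \cite{Hal}.

Let $D$ be the epigraph of $\max_\theta(x\cdot\theta-\phi_1(\theta))$. Then
\[
sD+C_1\e\subset D_s\subset sD-C_1\e.
\]
The negative $\xi$-axis leaves $D$ at a point where $D$ has a light-like supporting hyperplane, which does not contain the axis. A Lorentz transformation preserving the positive $\xi$-axis takes this hyperplane to $\xi=-1$. It preserves $\CC$ and depends only on $\phi$ and $p$. We work in these coordinates, adjusting $C_1$, and let $S$ be large.

\medskip
{\bf Lower bound:} For $1\le s\le S$ put $\zeta=\xi+s+C_1+s^2/S$ and $k=(1+2s/S)^{-1}$. On $D_s$ we have $\zeta\ge s^2/S$. Consider $\Phi=\eta-w(\xi,s)$, where
\[
w=k\log\frac\zeta S+\frac{\Lambda\zeta}S+\chi(s),\quad\chi(S)=m(S)+\Lambda,\quad\chi'=-\frac4S\log\frac Ss-\frac{7\Lambda}S.
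\]
By Lemma \ref{null}(c), $\Phi<0$ on $K_S$ if $\Lambda$ is a large constant. The set $D_s\cap\{\Phi\ge0\}$ is bounded, uniformly in $s$. At a critical point of $\Phi$ on the solution we have $|\nabla\xi|^2=1/w_\xi$, so
\[
\Box\Phi=w_s+\frac{w_{\xi\xi}}{w_\xi}\le\Big(\frac1\zeta+\frac4S\log\frac Ss+\frac{3\Lambda}S+\chi'\Big)+\Big(-\frac1\zeta+\frac{3\Lambda}S\Big)<0.
\]
Hence $\Phi\le0$ on $K_1$. Evaluating at the origin, and using $\chi(1)\le m(S)+C$ and $k(1)=1-O(1/S)$, we get $m(S)\ge\log S-C$.

\medskip
{\bf Upper bound:} For a space-like graph $\xi=\Xi(\eta,x',t)$ the flow reads $\Xi_t=\mathcal M\Xi$, where
\[
\mathcal M\Xi=\Delta_{x'}\Xi+\frac{D^2\Xi(T,T)}{\Xi_\eta-\frac14|D_{x'}\Xi|^2},\qquad T=(1,-\tfrac12D_{x'}\Xi).
\]
Fix a small $c_0>0$ and then a large $s_0$. For $s_0\le s\le S$ put
\[
\delta=\tfrac1{100}(s/S)^{1/4}+s^{-1/4}\le\tfrac1{50},\qquad b=c_0s^{3/4},\qquad E=e^{(\eta-\chi(s))/2},
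\]
where now $\chi(S)=m(S)-\log S-C_2$ and $\chi'=1/S+3000\,\delta/s$. The integral of $\chi'$ is bounded independently of $S$. For $\eta<b$ and $E^2<S$ define
\[
B=-S\log\Big(1-\frac{E^2}S\Big)+\delta\sqrt s\,E,\qquad\Xi=-(1-\delta)s+B+\frac{|x'|^2+2ns}{b-\eta}.
\]
The set $\Omega_s=\{\xi\ge\Xi\}$ is closed. It lies in the future of the point with $\xi=-(1-\delta)s$, $\eta=b$ and $x'=0$. Since $b\le c_0\delta s$, this point lies in $D_s+\e$. For $s=S$ it lies in $\frac{199}{200}D_S$. On $\Omega_S$ we have $\eta<m(S)-C_2$. So by Lemma \ref{null}(a), $\Omega_S\subset\inte K_S$ if $C_2$ is a large constant.

We check that $\Xi_t>\mathcal M\Xi$. With $d=b-\eta$, a direct calculation gives
\[
\mathcal M\Xi=\frac{2(n-1)}d+\frac{B_{\eta\eta}+4ns/d^3}{B_\eta+2ns/d^2}\le\frac{2n}d+\frac{B_{\eta\eta}}{B_\eta}\le\frac{2n}d+1+\frac{B_\eta}S-\frac{\delta\sqrt s\,E}{4B_\eta}.
\]
Since $\delta'\le\delta/(4s)$, we also have
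\[
\Xi_t=-\Xi_s\ge1-\frac{5\delta}4+\chi'B_\eta-\frac{3\delta E}{4\sqrt s}+\frac{3nb}{2d^2}-\frac{2n}d.
\]
For $s\ge s_0$ we have $\frac{3nb}{2d^2}-\frac{4n}d\ge-\frac{8n}{3b}\ge-\delta$. Writing $B_\eta=sa$ and $E=\sqrt s\,v$, we find
\[
\Xi_t-\mathcal M\Xi\ge\delta\Big(3000a+\frac v{4a}-\frac{3v}4-\frac94\Big).
\]
Here $v^2\le a$. If $a\ge\frac1{900}$, the first term makes the bracket positive. Otherwise $v\le\frac1{30}$ and $a\le2v^2+\frac12\delta v$, so that $v/(4a)\ge1/(8v+2\delta)>3$, and the bracket is again positive.

By \eqref{compact} and the maximum principle, $\Omega_s\subset K_s$ for $s_0\le s\le S$. Fix a large $s_1\ge s_0$, independent of $S$. The point with $\xi=0$, $\eta=\frac12b(s_1)$ and $x'=0$ is not in $K_{s_1}$, by Lemma \ref{null}(c) and $m(s)=o(\sqrt s)$. It would lie in $\Omega_{s_1}$ if $\chi(s_1)\ge b(s_1)$, since then $E\le1$ there. So $\chi(s_1)<b(s_1)$. Hence $\chi(S)\le C$, that is, $m(S)\le\log S+C$.

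\end{document}
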